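\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimfty}{\dim_{\infty}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\title[Short proofs for isometric embeddings of trees]{Isometric embeddings of trees: short proofs of the 32-leaf threshold and of a universal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A tree with $t$ leaves needs at least $\ceil{\log_2t}$ coordinates for an
isometric embedding under the maximum norm. Chalmers recently proved that
this many suffice for $t\le31$, but not always for $t=32$. We give a
short, self-contained proof. The obstruction comes down to the fact that
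$5$ and $7$ are not multiples of three. The positive part follows from
one lemma on packing three lexicographic segments in a cube.
The same lemma leads to a proof by hand that $\ceil{3\log_6t}$ coordinates
suffice for every tree. This implies Chalmers's bound
$\ceil{1.162832\log_2t}$, whose proof used a computer check at
$6{,}944$ points. All results allow arbitrary positive edge lengths.
\end{abstract}
\maketitle

\section{Introduction}

When can the distances in a tree be read off from a few coordinates?
Let $T$ be a finite tree with $t\ge2$ leaves and positive edge lengths,
and let $d$ be its path metric. Write $\dimfty(T)$ for the least $m$ such
that some map $f:V(T)\to\R^m$ satisfies
\[
 d(u,v)=\max_{1\le i\le m}|f_i(u)-f_i(v)|\qquad(u,v\in V(T)).
\]
One can also ask for an embedding of the \emph{metric realization}, in
which the edges are intervals. We prove all lower bounds for the vertices
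and all upper bounds for the realization, so each result holds in both
senses.

Fitzpatrick and Nowakowski \cite{FN} showed in 2000 that
$\dimfty(T)\ge\ceil{\log_2t}$ for unit lengths, and asked whether the
inequality is ever strict. Brigham, Chartrand, Dutton and Zhang
\cite{BCDZ} established equality up to $21$ leaves. Aksoy,
K{\i}l{\i}\c{c} and Ko\c{c}ak \cite{AKK} conjectured it for all finite
metric trees. In 2026, Chalmers \cite[Theorem~1]{C} found where it first
fails.

\begin{theorem}[Chalmers]\label{thm:first}
If $T$ has $2\le t\le31$ leaves, then $\dimfty(T)=\ceil{\log_2t}$.
If $T$ has $32$ leaves, then $\dimfty(T)\le6$. Some $32$-leaf tree with
all degrees one or three has dimension six for every choice of positive
edge lengths.
\end{theorem}

We give a simpler proof. In \cite{C} the obstruction is obtained in two
ways: by classifying the possible shapes of two subsets of the five-cube,
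and from a dimension formula for a family of three-branch trees. We take
a $32$-leaf member of that family and keep the final count of the formula's
proof. Its main step confines two sets to facets, and for this tree
a few lines about divisibility by three accomplish that step. For the
positive part, a single inequality replaces the lists of triples in
\cite{C}: three lexicographic segments fit disjointly in a cube if
they total at most $15/16$ of its points, plus one. In dimensions four
and five, this allows $16$ and $31$ points.

The inequality holds in every dimension, so it also applies to large
trees. Linial, London and Rabinovich \cite{LLR} proved that $O(\log t)$
coordinates suffice. The coefficient of $\log_2t$ was reduced to about
$1.44042$ in \cite{BCDZ}, and to $\log2/\log1.815=1.162831\ldots$ in
\cite[Theorem~2]{C}. The last proof uses a potential function given by
$17$ tabulated values and checked by computer at $6{,}944$ points. We
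follow its strategy with a two-piece potential that can be checked by hand.

\begin{theorem}\label{thm:universal}
Every tree with $t\ge2$ leaves satisfies $\dimfty(T)\le\ceil{3\log_6t}$.
\end{theorem}

Here the coefficient is $3/\log_26=1.160558\ldots$. Since $1.815^3<6$,
Theorem~\ref{thm:universal} contains \cite[Theorem~2]{C}.
The proof of Theorem~\ref{thm:first} ends in Section~\ref{sec:threshold}.
No result from the cited papers is assumed.

\section{Preliminaries}\label{sec:prelim}

Let $Q_m=\{0,1\}^m$. A \emph{$k$-face} is a subset obtained by fixing
$m-k$ coordinates, and a \emph{facet} is an $(m-1)$-face. A set
$U\subseteq Q_m$ is \emph{unate} with \emph{centre} $z\in Q_m$ if, for
each $i$, setting the $i$th coordinate of a point of $U$ to $z_i$ gives a
point of $U$. A nonempty unate set contains its centre.

\subsection{Embeddings and unate sets}
The next two lemmas pass directly between embeddings and unate sets. They
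are what we need from the orientation covers of \cite{FN,BCDZ} and the
interface rules of \cite[Section~2]{C}.

\begin{lemma}\label{lem:label}
If $\dimfty(T)\le m$, then $t\le2^m$. If moreover $t=2^m$, the leaves can
be identified with the points of $Q_m$ so that the leaves on either side
of any edge form a unate set.
\end{lemma}
\begin{proof}
Let $f$ be an embedding. For an edge $uv$, define $z(u,v)\in Q_m$ by
setting its $i$th bit to $1$ exactly when $f_i(u)>f_i(v)$. Label a leaf
$x$ by $z(x,x')$, where $x'$ is its neighbour.

For distinct leaves $x,y$, some $f_i$ attains the distance $d(x,y)$.
Being $1$-Lipschitz, it is strictly monotone along their path. The labels
of $x$ and $y$ therefore differ in bit $i$, and $t\le2^m$.

Suppose $t=2^m$, and identify each leaf with its label. Let $U$ be the
set of leaves on the $u$ side of an edge $uv$. If $x\in U$ and $y\notin U$
differ only in bit $i$, then $f_i$ must be strictly monotone along their
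path, which crosses $uv$. Hence $x_i=z(u,v)_i$. This says that $U$ is
unate with centre $z(u,v)$.
\end{proof}

\begin{lemma}\label{lem:embed}
Root $T$ at a vertex that is not a leaf, and give each edge a nonempty
unate subset of $Q_m$. Suppose that at every vertex the sets on the
downward edges are pairwise disjoint, and lie in the set on the upward
edge if there is one. Then the realization of $T$ embeds isometrically in
$\ell_\infty^m$, for all nonnegative edge lengths.
\end{lemma}
\begin{proof}
Let $z(e)$ be a centre of the set on $e$. Send the root to the origin.
While descending $e$, let coordinate $i$ increase at unit speed if
$z(e)_i=1$, and decrease at unit speed otherwise. This map is
$1$-Lipschitz. Any two points lie on a path between two leaves, so it
suffices to find a monotone coordinate on each such path.

Split the path at its highest vertex into descending paths $P$ and $P'$.
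Suppose that for every $i$ some bit $p_i$ occurs as $z(e)_i$ both on $P$
and on $P'$. Take a point of the set on the lowest edge of $P$ and walk
upward. On each edge $e$, set coordinate $i$ to $p_i$ whenever
$z(e)_i=p_i$. The point always belongs to the set on the current edge,
and it ends as $p=(p_1,\ldots,p_m)$. Thus $p$ lies in the set on the top
edge of $P$, and likewise of $P'$. These sets are disjoint, a
contradiction. So for some $i$, the bit $z(e)_i$ is constant on $P$ and
takes the opposite value on $P'$. Coordinate $i$ is monotone along the path.
\end{proof}

\subsection{Segments and capacities}
Ordering the coordinates and choosing a preferred bit in each defines a
lexicographic order on $Q_m$. A \emph{segment} is an initial segment,
possibly empty, of one of these orders. The following facts are immediate
from the definition. Segments are unate, their complements are segments,
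and two segments of equal size differ by a symmetry of the cube. A segment
meets a face in a segment of that face, and a segment of a face is a
segment of the cube. A facet together with a segment of the opposite facet
is a segment.

For integers $a,b\ge0$, let $K(a,b)$ be the least size of a segment
containing disjoint segments of sizes $a$ and $b$. By the facts above,
this does not depend on the ambient cube. Say that $(a,b,c)$ \emph{packs}
in $Q_m$ if $Q_m$ contains three disjoint segments of these sizes.
Decreasing a part preserves packing. Taking the complement of the third
segment gives
\begin{equation}\label{eq:pack}
 (a,b,c)\text{ packs in }Q_m\quad\Longleftrightarrow\quad K(a,b)+c\le2^m.
\end{equation}

Call $a$ and $b$ \emph{close} if one of them is divisible by a power of
two $q\in\{1,2,4,\ldots\}$ with $q\ge|a-b|$. For example, equal or
consecutive numbers are close, and $2^j$ is close to every integer in
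$[0,2^{j+1}]$. We use only two packing rules. For these ideas, and a
classification of all pairs with $K(a,b)=a+b$, see Soloway, Triplett and
Zhao \cite{STZ}.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item If $(a,b,c)$ packs in $Q_{m-1}$, then $(a,b,c+2^{m-1})$ packs in $Q_m$.
\item If $a,b$ are close, then $K(a,b)=a+b$. Thus a triple with sum at
most $2^m$ packs in $Q_m$ if two of its parts are close.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pack in one facet and add the opposite facet to the third segment.
For (2), assume $a,b>0$, $a=kq$ and $|a-b|\le q$. The binary expansions of
$0,\ldots,a+b-1$ form a segment, on which the digit of weight $q$
alternates in blocks of length $q$. Since $(2k-1)q\le a+b\le(2k+1)q$, one
value of this digit occurs exactly $kq$ times. The digit therefore cuts
the segment into segments of sizes $a$ and $b$.
\end{proof}

A tree is \emph{cubic} if all its degrees are one or three. For upper
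bounds we may assume this: suppress vertices of degree two, and split
vertices of degree above three using edges of length zero. A \emph{branch}
consists of an edge of a cubic tree and everything on one side of it.
Write $1$ for the branch with one leaf, and $(A,B)$ for the branch whose
first edge leads to branches $A$ and $B$. As in \cite{C}, define
\emph{capacities} by
\[
 w(1)=1,\qquad w((A,B))=K(w(A),w(B)).
\]

\begin{lemma}\label{lem:capacity}
Suppose $T$ consists of two or three branches joined at a vertex. If $Q_m$
contains disjoint segments whose sizes are their capacities, then the
realization of $T$ embeds isometrically in $\ell_\infty^m$.
\end{lemma}
\begin{proof}
Put these segments on the top edges. Going downward, the segment of a
branch $(A,B)$ contains disjoint segments of sizes $w(A)$ and $w(B)$,
which we give to $A$ and $B$. Apply Lemma~\ref{lem:embed}.
\end{proof}

\section{A tree that needs six dimensions}\label{sec:obstruction}

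Define the \emph{perfect branches} by $P_0=1$ and $P_{r+1}=(P_r,P_r)$, so
that $P_r$ has $2^r$ leaves. Let $X$ and $Y$ be any branches with $7$ and
$5$ leaves. Form the cubic tree $G$ by joining
\[
 A=(P_3,X),\qquad B=(P_3,Y),\qquad C=P_2
\]
at a vertex. It has $15+13+4=32$ leaves; compare \cite[Section~4]{C}.
The obstruction rests on one observation.

\begin{lemma}\label{lem:facet}
Suppose $Q_5$ is partitioned into a $3$-face $F$ and two unate sets $Z,R$,
where $|Z|$ is $5$ or $7$. Then $F\cup Z$ lies in a facet.
\end{lemma}

We apply it before proving it.

\begin{proof}[Proof that $\dimfty(G)\ge6$]
Suppose five coordinates suffice. Label the leaves as in
Lemma~\ref{lem:label}, and identify each branch with its set of leaves.

Every perfect branch is a face. Indeed, by induction it is a disjoint
union of two faces of equal size. Its centre lies in one of them, so the
other has a fixed coordinate that disagrees with the centre. By unateness,
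flipping this coordinate maps the second face into the first, and hence
onto it. Their union is a face.

The sets $X$ and $Y$ are unate, and so are the complements of $A$ and $B$.
Lemma~\ref{lem:facet} gives facets $H\supseteq A$ and $H'\supseteq B$.
As $A$ and $B$ are disjoint, each point of $H\cap H'$ lies in
$H\setminus A$ or in $H'\setminus B$. Thus $|H\cap H'|\le1+3<8$, and the
facets are opposite. It follows that $C\cap H=H\setminus A$ is a single
point. But $C$ is a $2$-face, so it meets a facet in $0$, $2$ or $4$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facet}]
Write $Q_5$ as four layers $L_{ij}=Q_3\times\{ij\}$, with $F=L_{00}$.
Suppose a unate set avoids $F$ and meets $L_{10}$. It is not closed under
lowering the fourth coordinate, so it is closed under raising it.
The same holds for $L_{01}$ and the fifth coordinate. Since $|Z|<8$, the
set $R$ meets both layers and is closed under raising both coordinates.

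If $Z$ also met both layers, it would have the same closure property.
For each $p\in Q_3$, the points $(p,10)$ and $(p,01)$ would then lie in
the same part as $(p,11)$, making $|Z|$ a multiple of three. So $Z$ misses
one of the two layers, say $L_{01}$. Then $R$ contains $L_{01}$, and
hence $L_{11}$. This leaves $F\cup Z\subseteq L_{00}\cup L_{10}$.
\end{proof}

\section{Trees with few leaves}\label{sec:threshold}

The rest of Theorem~\ref{thm:first} follows from one packing bound.

\begin{lemma}\label{lem:fifteen}
If $a+b+c\le\frac{15}{16}2^m+1$, then $(a,b,c)$ packs in $Q_m$.
\end{lemma}
\begin{proof}
Induct on $m$, the case $m=0$ being trivial, and put $g=2^{m-4}$. After
enlarging a part and sorting, we have $15g<a+b+c\le15g+1$ and
$a\le b\le c$. If $c\ge8g$, then $(a,b,c-8g)$ has sum at most $7g+1$ and
packs in $Q_{m-1}$ by induction. Lemma~\ref{lem:rules}(1) finishes this
case, so assume $c<8g$.

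Raising one part by an integer $\delta$ with $0\le\delta<g$ keeps the sum
at most $16g=2^m$. By Lemma~\ref{lem:rules}(2), we are done if such a
raise produces a close pair. Suppose none does. Then any two parts differ
by more than $g$, since otherwise we could bring them within one of each
other. Also
\[
 c\notin(7g,8g),\qquad b\notin(5g,6g),\qquad a\notin(3g,4g).
\]
Indeed, these intervals contain integers only if $g\ge2$. Raising the
part to the right endpoint would then give the close pair $(8g,b)$,
$(6g,c)$ or $(4g,b)$, respectively; for the second, note that
$|c-6g|\le2g$. We obtain in turn
\[
 c\le7g,\qquad b<6g,\qquad b\le5g,\qquad a<4g,\qquad a\le3g.
\]
Thus $a+b+c\le15g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The lower bounds were proved in Lemma~\ref{lem:label} and
Section~\ref{sec:obstruction}. A tree with two leaves is an interval, so
let $T$ be cubic with $3\le t\le32$.

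By Lemma~\ref{lem:fifteen} with $m=4$ and \eqref{eq:pack}, we have
$K(a,b)=a+b$ whenever $a+b\le16$. Hence a branch with $n\le16$ leaves has
capacity $n$. Choose a vertex whose three branches each have at most
$t/2\le16$ leaves. To find one, start at any vertex of degree three and
keep stepping into a branch with more than $t/2$ leaves; no step is ever
reversed. The three capacities at this vertex sum to $t$. By
Lemmas~\ref{lem:capacity} and~\ref{lem:fifteen}, $m$ coordinates suffice
whenever $t\le\frac{15}{16}2^m+1$. For $m=2,3,4,5,6$, this allows
$t\le4,8,16,31,61$, respectively.
\end{proof}

\section{An upper bound for every tree}\label{sec:universal}

The capacity of a large branch can exceed its number of leaves. Following
\cite[Section~7]{C}, we control the excess by a potential. Put
$\lambda=6^{1/3}$. Since $6<(20/11)^3$, we have $1/\lambda>0.55$.
Define $\Phi$ on $(0,\infty)$ by
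\[
 \Phi(x)=\max\{33/\lambda,\ x+1\}\quad(16\le x\le32),
 \qquad \Phi(2x)=\lambda\Phi(x).
\]
The conditions agree at the endpoints, because $33/\lambda>17$. Both
$\Phi(x)$ and $x/\Phi(x)$ are nondecreasing on $[16,32]$, and therefore
on $(0,\infty)$.

\begin{lemma}\label{lem:potential}
For all positive integers $a,b$, we have $\Phi(K(a,b))\le\Phi(a)+\Phi(b)$.
\end{lemma}

The dimension bound follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By induction, a branch $B$ with $n$ leaves has $\Phi(w(B))\le n\Phi(1)$.
Let $T$ be cubic and put $m=\ceil{3\log_6t}$, so that $t\le\lambda^m$.
Subdivide a pendant edge. The branches at the new vertex are $1$ and a
branch $B$ with $t-1$ leaves. Then
$\Phi(w(B))<\lambda^m\Phi(1)=\Phi(2^m)$, so $w(B)<2^m$. Thus $Q_m$
contains disjoint segments of sizes $w(B)$ and $1$, and
Lemma~\ref{lem:capacity} applies.
\end{proof}

\subsection{Estimates for two segments}
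Of the following bounds, (1) and (3) appear in \cite[Section~7]{C}.

\begin{lemma}\label{lem:estimates}
Let $a,b\ge0$ be integers.
\begin{enumerate}
\item $K(a,b)\le2\max\{a,b\}$.
\item If $a+b\le2^m$, then $K(a,b)\le\min\{2^m,\ a+b+2^{m-4}\}$.
If also $m\ge1$ and $b\ge2^{m-1}$, then $K(a,b)\le a+b+2^{m-5}$.
\item $K(a,b)\le b+3a/2$.
\item If $4q<a\le5q$, where $q=2^j$ and $j\in\mathbb Z$, then $K(a,b)\le b+6q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because equal numbers are close. In (2), the two ends of
one order give $K(a,b)\le2^m$. Put $g=2^{m-4}$. If $a+b>15g$, this already
gives $K(a,b)<a+b+g$. Otherwise the same bound follows from
Lemma~\ref{lem:fifteen} and \eqref{eq:pack}, with $c=\floor{15g}+1-a-b$.
If $b\ge h=2^{m-1}$, then Lemma~\ref{lem:rules}(1) and \eqref{eq:pack}
give $K(a,b)\le h+K(a,b-h)$, and we apply the bound just proved in $Q_{m-1}$.

For (3) put $s=\floor{3a/2}$. For (4) put $s=6q$, noting that $q\ge1$
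because $a$ is an integer. By \eqref{eq:pack}, it suffices to pack
$(a,b,c)$ in $Q_m$ whenever $b+c+s=2^m$. This is trivial for $m=0$. By
induction and Lemma~\ref{lem:rules}(1), we may assume
$b\le c<h=2^{m-1}$. Put $u=h-b$ and $v=h-c$, so that $u+v=s$. We need
only make $b$ and $c$ close by raising them by at most $s-a$ in total.

In (3), we have $2v+(u-v)=s$, so one of $v$ and $u-v$ is at most
$\floor{s/3}\le\floor{a/2}=s-a$. Raise $c$ to $h$ in the first case, and
$b$ to $c$ in the second.

In (4), rounding $u$ and $v$ down to multiples of $q$ loses less than $2q$
in total. We can therefore lower them to nonnegative multiples of $q$ with
sum exactly $5q$. This raises $b$ and $c$ by $q\le s-a$ in total, and
turns them into one of the pairs
\[
 \{h-5q,\ h\},\qquad\{h-4q,\ h-q\},\qquad\{h-3q,\ h-2q\}.
\]
Since $2h\ge6q$, the power of two $h$ is a multiple of $4q$. The pairs
are close, using the divisors $h$, $4q$ and $q$, respectively.
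\end{proof}

\subsection{The potential inequality}
\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $a\le b$. Divide $a$, $b$ and $K(a,b)$ by a common power of two,
with positive, zero or negative exponent, to obtain $x$, $y$ and $k$ with
$16<x+y\le32$. It suffices to prove $\Phi(k)\le\Phi(x)+\Phi(y)$.
Put $s=k-y$. Lemma~\ref{lem:estimates} gives $k\le32$ and
\begin{gather*}
 s\le\min\{y,\ 1.5x,\ x+2\},\qquad s\le x+1\ \text{ if }y\ge16,\\
 s\le3\ \text{ if }2<x\le2.5,\qquad s\le6\ \text{ if }4<x\le5.
\end{gather*}
From $\lambda^3=6$ and $1/\lambda>0.55$ we get $\Phi(2)>3$,
$\Phi(4)=5.5$, $\Phi(8)>9.9$, and
\begin{equation}\label{eq:linear}
 \Phi(r)\ge
 \begin{cases}
  (8r+1)/6,&2\le r\le4,\\
  1.21r+0.3,&4\le r\le8,\\
  1.1r+0.55,&8\le r\le16.
 \end{cases}
\end{equation}
Since $\Phi(r)/r$ is nonincreasing, $\Phi$ is subadditive. For the same
reason, $\Phi(r)\ge1.5r$ for $r\le2$, and $\Phi(r)\ge1.375r$ for $r\le4$.

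\smallskip\noindent\emph{The case $y\ge16$.}
The function $\Phi$ is $1$-Lipschitz on $[16,32]$, so we need only
$s\le\Phi(x)$. For $x\le2$, use $s\le1.5x$. For $2<x\le2.5$, use
$s\le3<\Phi(2)$. For $2.5<x\le16$, use $s\le x+1$, which is at most
$\Phi(x)$ by \eqref{eq:linear}.

\smallskip\noindent\emph{The case $y<16$.}
Now $y>8$ and $\Phi(k)=\max\{\Phi(16),\ y+s+1\}$. The first term is at
most $\Phi(x+y)\le\Phi(x)+\Phi(y)$. For the second, since
$\Phi(y)\ge1.1y+0.55$, it is enough to show that
\[
 E:=s+0.45-0.1y\le\Phi(x).
\]
Table~\ref{tab:check} gives the five comparisons. Its first three rows
use $y>16-x$. In the last row, use the bound $9.9$ for $x\le8.5$ and the
linear bound for $x\ge8.5$.
\end{proof}

\begin{table}[ht]
\centering
\caption{In each row, the third entry is at most the fourth.}
\label{tab:check}
\begin{tabular}{llll}
Range & $s$ is at most & $E$ is at most & $\Phi(x)$ is at least\\\hline
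$x\le4$ & $1.5x$ & $1.6x-1.15$ & $1.375x$\\
$4<x\le5$ & $6$ & $5.35$ & $5.5$\\
$5<x\le8$ & $x+2$ & $1.1x+0.85$ & $1.21x+0.3$\\
$x>8,\ y\le10.5$ & $y$ & $9.9$ & $9.9$\\
$x>8,\ y>10.5$ & $x+2$ & $x+1.4$ & $\max\{9.9,\ 1.1x+0.55\}$
\end{tabular}
\end{table}

\section{Concluding remarks}

The two halves of Theorem~\ref{thm:first} meet at a single triple.
Lemma~\ref{lem:fifteen} packs every triple with sum $31$ in $Q_5$, whereas
$(4,13,15)$ cannot pack, since $G$ would then embed in five dimensions.
The lemma is therefore sharp for $m=5$. We have not reproved the further
results of \cite{C} on general three-branch trees and on leaf expansion.

Chalmers asks whether $\dimfty(T)-\ceil{\log_2t}$ is bounded by an absolute
constant. Our argument does not decide this. It also leaves open the
weaker question of whether $(1+o(1))\log_2t$ coordinates always suffice.

\begin{thebibliography}{9}
\bibitem{AKK}
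A.~G. Aksoy, M.~K{\i}l{\i}\c{c} and \c{S}.~Ko\c{c}ak,
\emph{Isometric embeddings of finite metric trees into $(\R^n,d_1)$ and
$(\R^n,d_\infty)$}, arXiv:2002.00062 (2020).

\bibitem{BCDZ}
R.~C. Brigham, G.~Chartrand, R.~D. Dutton and P.~Zhang,
\emph{On the dimension of trees}, Discrete Math. \textbf{294} (2005), 279--283.

\bibitem{C}
L.~R. Chalmers,
\emph{Isometric embeddings of trees: why 32 leaves can require six
dimensions, and bounds for every tree}, arXiv:2608.16288 (2026).

\bibitem{FN}
S.~L. Fitzpatrick and R.~J. Nowakowski,
\emph{The strong isometric dimension of finite reflexive graphs},
Discuss. Math. Graph Theory \textbf{20} (2000), 23--38.

\bibitem{LLR}
N.~Linial, E.~London and Y.~Rabinovich,
\emph{The geometry of graphs and some of its algorithmic applications},
Combinatorica \textbf{15} (1995), 215--245.

\bibitem{STZ}
E.~Soloway, M.~Triplett and W.~Zhao,
\emph{On the existence of partition of the hypercube graph into 3 initial
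segments}, arXiv:2501.05827 (2025).
\end{thebibliography}
\end{document}
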